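\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rmk}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\TT}{\mathbb T^3}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\DD}{\mathbb D}
\newcommand{\step}[1]{\smallskip\noindent\textit{-- #1}}

\begin{document}

\title{Global strong solutions of the three-dimensional
Cahn--Hilliard--Navier--Stokes system by forcing the velocity alone:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of a theorem of
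Hern\'andez-Santamar\'ia, Majumdar and Wu-Zhang: any prescribed force in the
Cahn--Hilliard--Navier--Stokes system on $\TT$ can be corrected at a few fixed
frequencies, during a set of times of arbitrarily small measure, so that the
strong solution with given data in $H^1\times H^2$ is global. The original proof
steers both the velocity and the phase back to zero. We reset only the velocity.
This operation essentially does not increase a functional that bounds the $H^2$
norm of the phase, so the phase never has to be controlled. One contraction
argument supplies both the local theory and the only small-time limit that we
need, and saturation reduces to an elementary lemma of linear algebra. The
resulting statement is stronger than the original one: the phase source is left
untouched, and the prescribed force need only be locally square integrable.
\end{abstract}

{\footnotesize\tableofcontents}

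\section{Introduction}

\subsection{The system and the problem of global regularity}

Two incompressible fluids of equal density, separated by a diffuse interface, are
modelled by the Cahn--Hilliard--Navier--Stokes (CHNS) system. On
$\TT=\mathbb R^3/(2\pi\mathbb Z^3)$, with viscosity $\nu>0$ and the quartic
double-well potential, it reads
\begin{equation}\label{eq:chns}
\begin{cases}
 \partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\mu\nabla\phi+f_u,
   \qquad \operatorname{div}u=0,\\
 \partial_t\phi+u\cdot\nabla\phi=\Delta\mu+f_\phi,
   \qquad \mu=-\Delta\phi+\phi^3-\phi,\\
 u(0)=u_0,\qquad\phi(0)=\phi_0.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the phase $\phi$, while
$f=(f_u,f_\phi)$ is given. All data have zero spatial mean.

Weak solutions exist for all times and strong solutions for a short time; see
\cite{Boy99,Abe09}. Since \eqref{eq:chns} contains the three-dimensional
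Navier--Stokes equations, no global bound is available for strong solutions.
Hern\'andez-Santamar\'ia, Majumdar and Wu-Zhang \cite{HMW26} recently showed that
blow-up can always be avoided by correcting $f_u$ at three frequencies and
$f_\phi$ at one. Their proof controls the entire state $(u,\phi)$, and most of its
difficulty comes from the phase. This leads to the question
\begin{center}\itshape
Is it necessary to control the phase in order to keep the solution regular?
\end{center}

\subsection{Forcing the velocity and the main result}

We show that it is not. Let $\dot H^m$ be the space of functions in $H^m(\TT)$
with zero mean, let $\mathbf H^m$ be the space of divergence-free fields with
components in $\dot H^m$, and let $\Pi$ be the Leray projection onto
$\mathbf H^0$. Put
\[
 \LL=\mathbf H^0\times\dot H^0,\qquad
 \VV=\mathbf H^1\times\dot H^2,\qquad
 \DD=\mathbf H^2\times\dot H^4 .
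\]
With $e_1,e_2,e_3$ the standard basis of $\mathbb R^3$, we use the three fluid
frequencies of \cite{HMW26}:
\[
\begin{gathered}
 \mathcal K=\{e_2,\ e_1+e_3,\ e_2+e_3\},\qquad
 \mathcal E=\operatorname{span}\{\cos(k\cdot x),\sin(k\cdot x):k\in\mathcal K\},\\
 \mathcal H=\{\Pi(\eta e_3):\eta\in\mathcal E\}.
\end{gathered}
\]

\begin{theo}\label{thm:main}
Let $z_0=(u_0,\phi_0)\in\VV$, $f\in L^2_{\mathrm{loc}}([0,\infty);\LL)$ and
$\rho>0$. There exists $\eta\in C^\infty([0,\infty);\mathcal E)$ such that
\eqref{eq:chns}, with $f$ replaced by
\[
 g=\bigl(f_u+\Pi(\eta e_3),\,f_\phi\bigr),
\]
has a unique global strong solution
\[
 z=(u,\phi)\in C([0,\infty);\VV)\cap L^2_{\mathrm{loc}}([0,\infty);\DD).
\]
Moreover, $\eta$ vanishes outside a locally finite union $I$ of intervals with
$|I|<\rho$.
\end{theo}

\begin{rmk}
Theorem~1.1 of \cite{HMW26} assumes
$f\in L^\infty_{\mathrm{loc}}([0,\infty);\mathbf H^0\times\dot H^1)$ and allows
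$g-f$ to be any locally bounded function with values in
$\mathcal H\times\operatorname{span}\{\cos x_3,\sin x_3\}$. Our hypothesis is
weaker and our correction belongs to that class. Hence Theorem~\ref{thm:main}
contains that theorem, together with the smoothness of the corrections stated in
\cite[Remark~1.2]{HMW26}.
\end{rmk}

\subsection{Relation with earlier work}

The proof in \cite{HMW26} is the only one of this theorem known to us. We take
from it the set $\mathcal K$ and the plan of alternating short corrections with
intervals of free evolution. Its authors trace that plan to Glatt-Holtz, Herzog
and Mattingly \cite[Lemma~3.7 and Remark~5.33]{GHM18}, and the formulation of the
problem to Shirikyan \cite{Shi07}.

Control of fluids through a few Fourier modes was initiated by Agrachev and
Sarychev \cite{AS05,AS06} and extended to three dimensions by Shirikyan
\cite{Shi06}. We follow the variant based on large controls and short times, which
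goes back to Jurdjevic and Kupka \cite{JK85} and was developed for partial
differential equations in \cite{GHM18,Ner21}. In particular, the scaling of
Section~\ref{sec:limit} and the three-stage move of Section~\ref{sec:access} come
from these works. Our Theorem~\ref{thm:access} is essentially the velocity
statement of \cite[Section~7.2]{HMW26}, with a different proof.

Saturation by forces acting on one component was first obtained by Nersesyan
\cite{Ner15}, with four frequencies. The three-frequency result of \cite{HMW26}
is proved by reduction to \cite[Theorem~4.1]{Ner15}. We prove it directly. Our
Lemma~\ref{lem:full} is a variant of a lemma of Romito \cite[Section~4]{Rom04} on
frequencies of different lengths, in which one of the two frequencies is now
allowed to carry a single direction. The use of $(v\cdot\nabla)v=0$ for single
modes to obtain both signs of a displacement is also found in \cite{Rom04}.

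Finally, it is well known that the energy alone yields higher regularity of the
phase; see \cite{Abe09} and \cite[Appendix~A.3]{HMW26}. What we add is the
observation that such a bound survives the correction intervals, however large the
corrections are.

\subsection{Main ideas}

Three points account for the shortness of the proof.

\begin{itemize}
\item \textbf{Only the velocity is reset.}
We use a functional $\Psi\ge\|\Delta\phi\|_{L^2}^2$ which obeys a \emph{linear}
differential inequality under the prescribed force and satisfies
$\Psi(0,\phi)\le\Psi(u,\phi)$. Thus approximate resets $(u,\phi)\mapsto(0,\phi)$
keep $\Psi$ bounded on bounded time intervals. The mixed asymptotic limit, the
phase saturation and the phase displacements of
\cite[Sections~5.3, 6 and~7.3]{HMW26} are then unnecessary.

\item \textbf{One contraction argument.}
We solve the equation near a given approximate solution. The choice of zero gives
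local existence, and an explicit ansatz gives the small-time limit. This limit
tolerates errors in the initial state and is uniform in the force, and the
controls are smooth from the outset. No separate stability theorem, blow-up
criterion or selection of regular times is needed.

\item \textbf{A direct saturation argument.}
The displacements available with both signs form a closed subspace. Two explicit
interactions show that it contains all modes of frequency $e_2+e_3$, and an
injectivity lemma spreads this property over the lattice.
\end{itemize}

Besides standard Sobolev and interpolation inequalities, we use only the
solvability of the linear equation \eqref{eq:linear} and Banach's fixed point
theorem.

\subsection{Outline of the paper}

Section~\ref{sec:framework} fixes the notation and the basic estimates, and
Section~\ref{sec:local} contains the local theory and the bound for the phase. In
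Section~\ref{sec:global} we deduce Theorem~\ref{thm:main} from an accessibility
statement. That statement is proved in Section~\ref{sec:access}, after the
small-time limit of Section~\ref{sec:limit} and the saturation result of
Section~\ref{sec:saturation}.

\section{Functional framework}\label{sec:framework}

The letter $C$ denotes constants depending at most on $\nu$. For a velocity field
$h$ we write $\widehat h=(h,0)$. Set $B(u,v)=\Pi((u\cdot\nabla)v)$. Since
$\Pi(\mu\nabla\phi)=-\Pi(\Delta\phi\,\nabla\phi)$, system \eqref{eq:chns} with
force $g$ becomes
\begin{equation}\label{eq:abs}
 z'+Az+N(z)=g,
\end{equation}
where, for $z=(u,\phi)$,
\[
 Az=(-\nu\Delta u,\ \Delta^2\phi),\qquad
 N(z)=\bigl(B(u,u)+\Pi(\Delta\phi\,\nabla\phi),\
             u\cdot\nabla\phi-\Delta(\phi^3-\phi)\bigr).
\]
The operator $A$ is positive and self-adjoint in $\LL$, with domain $\DD$. We use
the norms
\[
 \|z\|_{\VV}^2=\|A^{1/2}z\|_{\LL}^2
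 =\nu\|\nabla u\|_{L^2}^2+\|\Delta\phi\|_{L^2}^2,
 \qquad \|z\|_{\DD}=\|Az\|_{\LL},
\]
which are equivalent to the usual ones. For a compact interval $J$, let
\[
 X(J)=C(J;\VV)\cap L^2(J;\DD),\qquad
 \|z\|_X=\max\bigl\{\|z\|_{C(J;\VV)},\|z\|_{L^2(J;\DD)}\bigr\}.
\]

We recall the classical linear result; see \cite[Chapter~II]{Tem97}, or expand in
Fourier series. For $J=[0,\tau]$, $r_0\in\VV$ and $g\in L^2(J;\LL)$, the problem
\begin{equation}\label{eq:linear}
 r'+Ar=g,\qquad r(0)=r_0,
\end{equation}
has a unique solution $r\in X(J)\cap H^1(J;\LL)$, and
$\frac12\frac{d}{dt}\|r\|_{\VV}^2+\|r\|_{\DD}^2=(g,Ar)_{\LL}$. Suppose that
$g=g_1+g_2$ with $g_1\in L^2(J;\LL)$ and $g_2\in C(J;\VV)$. Integrating the last
identity, we find
\[
 \tfrac12\|r\|_X^2\le\tfrac12\|r_0\|_{\VV}^2
 +\bigl(\|g_1\|_{L^2(J;\LL)}+\|g_2\|_{L^1(J;\VV)}\bigr)\|r\|_X .
\]
As $\|r_0\|_{\VV}\le\|r\|_X$, it follows that
\begin{equation}\label{eq:linest}
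 \|r\|_X\le2\bigl(\|r_0\|_{\VV}+\|g_1\|_{L^2(J;\LL)}+\|g_2\|_{L^1(J;\VV)}\bigr).
\end{equation}

Adding a smooth field $\xi\in\mathbf H^0$ to the velocity changes the nonlinearity
in a simple way:
\begin{equation}\label{eq:shift}
 N(z+\widehat\xi\,)=N(z)+K_\xi z+\bigl(B(\xi,\xi),0\bigr),\qquad
 K_\xi z:=\bigl(B(\xi,u)+B(u,\xi),\ \xi\cdot\nabla\phi\bigr).
\end{equation}

\begin{lemma}\label{lem:N}
There is $C_0\ge1$, depending only on $\nu$, with the following property. If $J$
has length $\tau$ and $z,\tilde z\in X(J)$ are bounded by $R$ in $C(J;\VV)$, then
\begin{align}
 \|N(z)-N(\tilde z)\|_{L^2(J;\LL)}
   &\le C_0(1+R)^2\tau^{1/4}\|z-\tilde z\|_X,\label{eq:Nlip}\\
 \|K_\xi z\|_{L^2(J;\LL)}
   &\le C_0\,\tau^{1/2}\|\xi\|_{C^1}\|z\|_X.\label{eq:K}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:K} follows from
$\|K_\xi z\|_{\LL}\le C\|\xi\|_{C^1}\|z\|_{\VV}$. For \eqref{eq:Nlip}, the
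embedding $H^1\subset L^6$ and the Gagliardo--Nirenberg and Agmon inequalities
\[
 \|\nabla q\|_{L^3}+\|q\|_{L^\infty}\le C\|q\|_{H^1}^{1/2}\|q\|_{H^2}^{1/2}
\]
give, for scalar functions $p$ and $q$,
\begin{equation}\label{eq:product}
 \|p\nabla q\|_{L^2}+\|q\nabla p\|_{L^2}
 \le C\|p\|_{H^1}\|q\|_{H^1}^{1/2}\|q\|_{H^2}^{1/2}.
\end{equation}
Write $z=(u,\phi)$, $\tilde z=(\tilde u,\tilde\phi)$ and $z-\tilde z=(v,\psi)$.
Before projection, the quadratic terms of $N(z)-N(\tilde z)$ are
\[
 (u\cdot\nabla)v+(v\cdot\nabla)\tilde u,\qquad
 \Delta\phi\,\nabla\psi+\Delta\psi\,\nabla\tilde\phi,\qquad
 u\cdot\nabla\psi+v\cdot\nabla\tilde\phi .
\]
Each is covered by \eqref{eq:product}, with $q$ a component of $v$, $\psi$ or
$\nabla\psi$, and with $\|p\|_{H^1}\le CR$. Since $H^2$ is an algebra, the
remaining term satisfies
$\|\Delta(\phi^3-\tilde\phi^3-\psi)\|_{L^2}\le C(1+R^2)\|\psi\|_{H^2}$. Therefore
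\[
 \|N(z)-N(\tilde z)\|_{\LL}^2
 \le C(1+R)^4\|z-\tilde z\|_{\VV}\|z-\tilde z\|_{\DD}.
\]
Integrate over $J$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Local theory and a bound for the phase}\label{sec:local}

For $g\in L^2(J;\LL)$, a \emph{strong solution} on $J$ is a function $z\in X(J)$
satisfying \eqref{eq:abs} in the sense of distributions. By \eqref{eq:Nlip} we
have $N(z)\in L^2(J;\LL)$, so $z'\in L^2(J;\LL)$ and the equation holds almost
everywhere. Also $\mu\in L^2(J;H^2)$, so this notion agrees with that of
\cite[Definition~3.2]{HMW26}. Strong solutions on adjacent intervals which match
at the common endpoint form a strong solution on the union. Statements on
$[0,\tau]$ will be applied to other intervals by translation in time.

\subsection{Existence near an approximate solution}

For $R\ge0$, set
\[
 \kappa=\frac1{8C_0},\qquad \theta(R)=\bigl(8C_0(1+5R)^2\bigr)^{-4}\in(0,1).
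\]

\begin{proposition}\label{prop:approx}
Let $J=[0,\tau]$ with $0<\tau\le\theta(R)$. Let $w=q+\widehat\xi$, where
$q\in C^1(J;\DD)$, the field $\xi\in\mathbf H^0$ is smooth and independent of
time, and
\[
 \|q\|_{C(J;\VV)}\le R,\qquad \tau^{1/2}\|\xi\|_{C^1}\le\kappa .
\]
Let $z_0\in\VV$ and $g=w'+Aw+N(w)+g_1+g_2$, where $g_1\in L^2(J;\LL)$,
$g_2\in C(J;\VV)$ and
\[
 d:=\|z_0-w(0)\|_{\VV}+\|g_1\|_{L^2(J;\LL)}+\|g_2\|_{L^1(J;\VV)}\le R .
\]
Then \eqref{eq:abs} has a strong solution on $J$ with $z(0)=z_0$ and
$\|z-w\|_X\le4d$.
\end{proposition}

\begin{proof}
By \eqref{eq:shift}, $z=w+r$ is a solution with $z(0)=z_0$ if and only if
\[
 r'+Ar=g_1+g_2-K_\xi r-\bigl(N(q+r)-N(q)\bigr),\qquad r(0)=z_0-w(0).
\]
For $r\in X(J)$, let $\Gamma r$ solve the linear problem with this right-hand side
and this initial value. By \eqref{eq:linest}, $\|\Gamma0\|_X\le2d$. On the ball
$\|r\|_X\le4d$ we have $\|q+r\|_{C(J;\VV)}\le5R$. By \eqref{eq:linest} and
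Lemma~\ref{lem:N}, the Lipschitz constant of $\Gamma$ on this ball is at most
\[
 2C_0\bigl(\tau^{1/2}\|\xi\|_{C^1}+(1+5R)^2\tau^{1/4}\bigr)\le\tfrac12 .
\]
Hence $\Gamma$ maps the ball into itself and has a fixed point there.
\end{proof}

\begin{cor}\label{cor:local}
If $\|z_0\|_{\VV}+\|g\|_{L^2(0,1;\LL)}\le R$, then \eqref{eq:abs} has a strong
solution on $[0,\theta(R)]$ with $z(0)=z_0$. On any interval, a strong solution is
determined by its initial state and its force.
\end{cor}

\begin{proof}
For existence, take $q=0$, $\xi=0$ and $g_1=g$, $g_2=0$ in
Proposition~\ref{prop:approx}. Now let $z,\tilde z$ be strong solutions with the
same force, bounded by $M$ in $\VV$ and equal at time $s$. On $[s,s+\tau]$,
\eqref{eq:linest} and \eqref{eq:Nlip} give
$\|z-\tilde z\|_X\le2C_0(1+M)^2\tau^{1/4}\|z-\tilde z\|_X$. Thus they coincide
there for some $\tau>0$ depending only on $M$, and we iterate.
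\end{proof}

\subsection{A functional that controls the phase}

For $z=(u,\phi)\in\VV$, define
\[
 \mathscr E(z)=1+\tfrac12\|u\|_{L^2}^2+\tfrac12\|\nabla\phi\|_{L^2}^2
 +\tfrac14\|\phi^2-1\|_{L^2}^2,\qquad
 \Psi(z)=\|\Delta\phi\|_{L^2}^2+\mathscr E(z)^7 .
\]
The functional $\Psi$ is continuous on $\VV$, and
\begin{equation}\label{eq:monotone}
 1\le\Psi(0,\phi)\le\Psi(u,\phi).
\end{equation}

\begin{lemma}\label{lem:Psi}
There is $C_1>0$, depending only on $\nu$, such that every strong solution on
$[s,t]$ with force $f$ satisfies
\[
 \Psi(z(t))\le\Psi(z(s))\exp\Bigl(C_1\int_s^t\bigl(1+\|f\|_{\LL}^2\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Since $z\in X([s,t])\cap H^1(s,t;\LL)$ and $\phi$ is bounded, the functions
$\mathscr E(z)$ and $\|\Delta\phi\|_{L^2}^2$ are absolutely continuous in time and
the following computations are justified. Test the two equations with $u$ and
$\mu$. The coupling terms cancel, and
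\[
 \frac{d}{dt}\mathscr E+\nu\|\nabla u\|_{L^2}^2+\|\nabla\mu\|_{L^2}^2
 =(f_u,u)_{L^2}+(f_\phi,\mu)_{L^2}.
\]
As $u$ and $f_\phi$ have zero mean, the Poincar\'e and Young inequalities give
$\frac{d}{dt}\mathscr E\le C\|f\|_{\LL}^2$.

Next, let $N_\phi$ be the second component of $N(z)$. From
$\Delta(\phi^3)=3\phi^2\Delta\phi+6\phi|\nabla\phi|^2$ we get
\[
 \|N_\phi\|_{L^2}\le\|u\|_{L^2}\|\nabla\phi\|_{L^\infty}+\|\Delta\phi\|_{L^2}
 +3\|\phi\|_{L^6}^2\|\Delta\phi\|_{L^6}+6\|\phi\|_{L^6}\|\nabla\phi\|_{L^6}^2 .
\]
We use the Sobolev embeddings, the bound
$\|u\|_{L^2}^2+\|\phi\|_{H^1}^2\le C\mathscr E$, and the interpolation
inequalities $\|\phi\|_{H^2}^2\le C\|\phi\|_{H^1}\|\phi\|_{H^3}$ and
$\|\phi\|_{H^3}\le C\|\phi\|_{H^1}^{1/3}\|\Delta^2\phi\|_{L^2}^{2/3}$. They yield
\[
 \|N_\phi\|_{L^2}\le C\mathscr E\|\phi\|_{H^3}
 \le C\mathscr E^{7/6}\|\Delta^2\phi\|_{L^2}^{2/3}.
\]
Testing the phase equation with $\Delta^2\phi$, we obtain
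\[
 \frac12\frac{d}{dt}\|\Delta\phi\|_{L^2}^2+\|\Delta^2\phi\|_{L^2}^2
 \le\|f_\phi\|_{L^2}\|\Delta^2\phi\|_{L^2}
   +C\mathscr E^{7/6}\|\Delta^2\phi\|_{L^2}^{5/3}.
\]
By Young's inequality,
$\frac{d}{dt}\|\Delta\phi\|_{L^2}^2\le C(\|f\|_{\LL}^2+\mathscr E^7)$. Since
$\mathscr E\ge1$, the two estimates give
$\frac{d}{dt}\Psi\le C_1(1+\|f\|_{\LL}^2)\Psi$, and Gr\"onwall's lemma applies.
\end{proof}

\section{From velocity resets to global strong solutions}\label{sec:global}

Fix $f\in L^2_{\mathrm{loc}}([0,\infty);\LL)$.

\begin{defi}\label{def:access}
A field $h\in\mathbf H^1$ is an \emph{accessible displacement} if, for every
$s\ge0$, $y\in\VV$ and $\epsilon>0$, there are $t\in(s,s+\epsilon)$, a control
$\gamma\in C_c^\infty((s,t);\mathcal H)$ and a strong solution $z$ on $[s,t]$ with
force $f+\widehat\gamma$ such that
\[
 z(s)=y,\qquad \|z(t)-y-\widehat h\|_{\VV}<\epsilon .
\]
\end{defi}

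\begin{theo}\label{thm:access}
Every $h\in\mathbf H^1$ is an accessible displacement.
\end{theo}

The proof occupies Sections~\ref{sec:limit}--\ref{sec:access}. We first derive the
main result from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1. Construction.}
Let $s_0=0$, and suppose that the solution has been constructed up to time $s_n$,
where its value is $z_n=(u_n,\phi_n)$. Apply Theorem~\ref{thm:access} with
$h=-u_n$. For any small $\epsilon\le2^{-n-2}\rho$, we obtain
$t_n\in(s_n,s_n+\epsilon)$, a control
$\gamma_n\in C_c^\infty((s_n,t_n);\mathcal H)$, and a continuation of the solution
to $[s_n,t_n]$ whose final state $y_n$ is within $\epsilon$ of $(0,\phi_n)$. By
\eqref{eq:monotone} and the continuity of $\Psi$, we can choose $\epsilon$ so that
\begin{equation}\label{eq:reset}
 \Psi(y_n)\le\exp(2^{-n})\,\Psi(z_n),\qquad
 \|y_n\|_{\VV}^2\le1+\Psi(y_n).
\end{equation}
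The second inequality holds as soon as $\epsilon\le1$, because the velocity
contributes at most $\epsilon^2$ to $\|y_n\|_{\VV}^2$. Now set
\[
 R_n=\|y_n\|_{\VV}+\|f\|_{L^2(t_n,t_n+1;\LL)},\qquad s_{n+1}=t_n+\theta(R_n).
\]
By Corollary~\ref{cor:local}, the solution continues to $[t_n,s_{n+1}]$ with the
uncorrected force $f$. We call its final state $z_{n+1}$.

\step{Step 2. The times $s_n$ tend to infinity.}
Use \eqref{eq:reset} on the intervals $[s_j,t_j]$ and Lemma~\ref{lem:Psi} on the
intervals $[t_j,s_{j+1}]$. Since $\sum_{j\ge0}2^{-j}=2$,
\[
 \Psi(y_n)\le\Psi(z_0)\exp\Bigl(2+C_1\int_0^{t_n}\bigl(1+\|f\|_{\LL}^2\bigr)\Bigr).
\]
If $(s_n)$ were bounded, then so would be $(t_n)$ and $(\Psi(y_n))$. By
\eqref{eq:reset}, we would have $R_n\le R$ for some $R$ and all $n$. Since
$\theta$ is decreasing, $s_{n+1}-s_n\ge\theta(R)>0$ for all $n$, a contradiction.

\step{Step 3. Conclusion.}
The union $I=\bigcup_n(s_n,t_n)$ is locally finite, and $|I|\le\rho/2$. Extending
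each $\gamma_n$ by zero, we get
$\gamma=\sum_n\gamma_n\in C^\infty([0,\infty);\mathcal H)$, which vanishes outside
$I$. No $k\in\mathcal K$ is parallel to $e_3$, so $\eta\mapsto\Pi(\eta e_3)$ is a
linear bijection from $\mathcal E$ onto $\mathcal H$. Hence $\gamma=\Pi(\eta e_3)$
with $\eta\in C^\infty([0,\infty);\mathcal E)$ vanishing outside $I$. The pieces
constructed in Step~1 form a strong solution with force $g=f+\widehat\gamma$ on
every $[0,s_n]$, and it is unique by Corollary~\ref{cor:local}.
\end{proof}

\section{A small-time asymptotic limit}\label{sec:limit}

Fix a smooth function $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near
$1$. The next lemma treats at once a large force and a large initial velocity.

\begin{lemma}\label{lem:limit}
Let $y\in\VV$ and $\epsilon\in(0,1)$, and let $h,\zeta\in\mathbf H^0$ be smooth
with $\|\zeta\|_{C^1}\le\kappa$. Put $\beta=B(\zeta,\zeta)$. There is
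$\delta_0>0$, depending only on $y,\epsilon,h,\zeta$ and $\nu$, with the following
property. If $0<\delta<\delta_0$ and
\[
 \|z_0-y-\delta^{-1/2}\widehat\zeta\,\|_{\VV}\le\epsilon,\qquad
 \|f\|_{L^2(0,\delta;\LL)}\le\epsilon,
\]
then \eqref{eq:abs} with $g(t)=f(t)+\delta^{-1}\chi'(t/\delta)\widehat h$ has a
strong solution on $[0,\delta]$ with $z(0)=z_0$, and
\[
 \|z(\delta)-(y+\delta^{-1/2}\widehat\zeta+\widehat h-\widehat\beta\,)\|_{\VV}
 \le17\epsilon .
\]
\end{lemma}

\begin{proof}
Choose a smooth $\tilde y\in\VV$ with $\|\tilde y-y\|_{\VV}\le\epsilon$. For
$0\le t\le\delta\le1$, set
\[
 q(t)=\tilde y+\chi(t/\delta)\,\widehat h-(t/\delta)\,\widehat\beta,\qquad
 w(t)=q(t)+\delta^{-1/2}\widehat\zeta .
\]
By \eqref{eq:shift}, $N(w)=N(q)+\delta^{-1/2}K_\zeta q+\delta^{-1}\widehat\beta$.
The last term cancels the term $-\delta^{-1}\widehat\beta$ in $w'$, so
\[
 w'+Aw+N(w)=\delta^{-1}\chi'(t/\delta)\widehat h+G,\qquad
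 G:=Aq+N(q)+\delta^{-1/2}\bigl(A\widehat\zeta+K_\zeta q\bigr).
\]
The function $q(t)$ is a combination of three fixed smooth profiles with
coefficients in $[-1,1]$. Hence $G\in C([0,\delta];\VV)$, and there are $R\ge4$
and $M$, independent of $\delta$, such that $\|q(t)\|_{\VV}\le R$ and
$\|G(t)\|_{\VV}\le M\delta^{-1/2}$.

Choose $\delta_0\le\theta(R)$ with $M\delta_0^{1/2}\le\epsilon$.
Proposition~\ref{prop:approx} applies with $\tau=\delta$,
$\xi=\delta^{-1/2}\zeta$, $g_1=f$ and $g_2=-G$, because
$\tau^{1/2}\|\xi\|_{C^1}=\|\zeta\|_{C^1}\le\kappa$ and
\[
 d\le2\epsilon+\epsilon+M\delta^{1/2}\le4\epsilon\le R .
\]
It gives the solution and the bound
$\|z(\delta)-w(\delta)\|_{\VV}\le16\epsilon$. Replacing $\tilde y$ by $y$ in
$w(\delta)$ costs one more $\epsilon$.
\end{proof}

\section{Saturation}\label{sec:saturation}

By a \emph{mode} we mean a field $a\cos(k\cdot x)$ or $a\sin(k\cdot x)$, where
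$k\in\mathbb Z^3\setminus\{0\}$ and $a\in k^\perp\subset\mathbb R^3$. The modes
span a dense subspace of $\mathbf H^1$, and each mode $v$ satisfies $B(v,v)=0$.
Let $P_k$ be the orthogonal projection of $\mathbb R^3$ onto $k^\perp$. On fields
of frequency $k$, the projection $\Pi$ acts as $P_k$.

Throughout this section, $\mathcal G$ is a closed subspace of $\mathbf H^1$ such
that
\begin{equation}\label{eq:closed}
 \mathcal H\subset\mathcal G,\qquad
 B(v,w)+B(w,v)\in\mathcal G\quad\text{for all modes }v,w\in\mathcal G .
\end{equation}
For $k\in\mathbb Z^3\setminus\{0\}$, consider the vector space
\[
 E_k=E_{-k}=\{a\in k^\perp:a\cos(k\cdot x),\ a\sin(k\cdot x)\in\mathcal G\},
\]
and call $k$ \emph{full} if $E_k=k^\perp$. Extending $B$ by complex bilinearity,
we have, for $a\in E_k$, $b\in E_l$ and $k+l\ne0$,
\[
 B(ae^{ik\cdot x},be^{il\cdot x})+B(be^{il\cdot x},ae^{ik\cdot x})
 =i\,P_{k+l}\bigl((a\cdot l)b+(b\cdot k)a\bigr)e^{i(k+l)\cdot x}.
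\]
By \eqref{eq:closed}, the real and imaginary parts of the left-hand side lie in
$\mathcal G$. Therefore
\begin{equation}\label{eq:rule}
 a\in E_k,\quad b\in E_l\quad\Longrightarrow\quad
 P_{k+l}\bigl((a\cdot l)b+(b\cdot k)a\bigr)\in E_{k+l}.
\end{equation}

\begin{lemma}\label{lem:full}
Suppose that $k$ is full, that $|l|\ne|k|$, and that $E_l$ contains a vector $b$
with $b\cdot k\ne0$. Then $k+l$ and $k-l$ are full.
\end{lemma}

\begin{proof}
Since $E_{-l}=E_l$, it is enough to treat $k+l$. By \eqref{eq:rule}, the linear
map $a\mapsto P_{k+l}((a\cdot l)b+(b\cdot k)a)$ sends the plane $k^\perp$ into
$E_{k+l}$, so it suffices to show that this map is injective. If $a$ is in its
kernel, then
\[
 (a\cdot l)b+(b\cdot k)a=\lambda(k+l)\qquad\text{for some }\lambda\in\mathbb R .
\]
Recall that $a\cdot k=b\cdot l=0$. The scalar product with $k-l$ gives
$0=\lambda(|k|^2-|l|^2)$, so $\lambda=0$. The scalar product with $k$ then gives
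$a\cdot l=0$. Thus $(b\cdot k)a=0$, and $a=0$.
\end{proof}

\begin{proposition}\label{prop:sat}
If \eqref{eq:closed} holds, then $\mathcal G=\mathbf H^1$.
\end{proposition}

\begin{proof}
We show that every nonzero frequency is full. Put $k=(1,0,1)$ and $l=(0,1,1)$.
The inclusion $\mathcal H\subset\mathcal G$ says that
\[
 e_3\in E_{e_2},\qquad a:=(1,0,-1)\in E_k,\qquad b:=(0,1,-1)\in E_l .
\]

\step{Step 1. A first full frequency.}
We have $a\cdot l=b\cdot k=-1$ and $P_{k+l}(a+b)=\frac43c$, where $c=(1,1,-1)$.
So $c\in E_{k+l}$ by \eqref{eq:rule}. Apply \eqref{eq:rule} again, to
$c\in E_{k+l}$ and $a\in E_{-k}$. Since $c\cdot k=0$, $a\cdot(k+l)=-1$ and
$c\cdot l=0$, it gives $-c\in E_l$. The vectors $b$ and $c$ are independent, so
$l=(0,1,1)$ is full.

\step{Step 2. The unit frequencies.}
Lemma~\ref{lem:full}, applied to the full frequency $l$ and to $e_3\in E_{e_2}$,
shows that $l-e_2=e_3$ is full. Applied to the full frequency $e_3$ and to
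$a\in E_k$ and $b\in E_l$, it shows that $e_3-k=-e_1$ and $e_3-l=-e_2$ are full.
Hence $e_1,e_2,e_3$ are full.

\step{Step 3. The whole lattice.}
Call $m\in\mathbb Z^3$ \emph{off-axis} if at least two of its coordinates are
nonzero. In that case $|m|>1$, and each plane $E_{e_i}=e_i^\perp$ contains a
vector not orthogonal to $m$. By Lemma~\ref{lem:full}, all six neighbours
$m\pm e_i$ of a full off-axis point $m$ are full.

In particular, if two coordinates of a full point are nonzero, the remaining one
can be changed at will. Starting from $(0,1,1)$ and changing the three coordinates
in turn, we reach every $m$ with $m_1m_2m_3\ne0$. Changing one coordinate to zero,
we reach every off-axis point. Finally, every nonzero point on an axis is a
neighbour of an off-axis point.
\end{proof}

\section{Accessibility in small time}\label{sec:access}

\begin{proof}[Proof of Theorem~\ref{thm:access}]
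Let $\mathcal A\subset\mathbf H^1$ be the set of accessible displacements, and let
\[
 \mathcal G=\{h\in\mathbf H^1:\lambda h\in\mathcal A
 \text{ for every }\lambda\in\mathbb R\}.
\]
We verify the hypotheses of Proposition~\ref{prop:sat}.

\step{Step 1. $\mathcal G$ is a closed subspace containing $\mathcal H$.}
For $h\in\mathcal H$, use Lemma~\ref{lem:limit} on $[s,s+\delta]$ with $\zeta=0$,
$z_0=y$ and $\delta$ small. Since $\|f\|_{L^2(s,s+\delta;\LL)}\to0$ as
$\delta\to0$ and $\chi'$ has compact support in $(0,1)$, we get $h\in\mathcal A$.
Thus $\mathcal H\subset\mathcal G$.

The set $\mathcal A$ is closed by the triangle inequality. It is also stable under
addition. Indeed, Definition~\ref{def:access} allows any starting time and state,
so a second displacement can begin where the first one ends. The durations and the
errors add up, and the concatenated control is again smooth with compact support.
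It follows that $\mathcal G$ is a closed subspace.

\step{Step 2. If $\zeta\in\mathcal G$ is smooth, then $-B(\zeta,\zeta)\in\mathcal A$.}
We have $B(\zeta,\zeta)=n^2B(\zeta/n,\zeta/n)$ for every integer $n\ge1$, and
$\mathcal A$ is stable under addition. We may therefore assume that
$\|\zeta\|_{C^1}\le\kappa$. Put $\beta=B(\zeta,\zeta)$, and fix $s\ge0$, $y\in\VV$
and $\epsilon\in(0,1)$. Let $\delta_0$ be given by Lemma~\ref{lem:limit} with
$h=0$, and fix $\delta\in(0,\min\{\delta_0,\epsilon\})$ such that
$\|f\|_{L^2(s,s+2\delta;\LL)}\le\epsilon$. Starting from $y$ at time $s$, we make
three moves.
\begin{enumerate}
\item[(i)] Since $\delta^{-1/2}\zeta\in\mathcal A$, in time less than $\delta$ we
reach a state within $\epsilon$ of $y+\delta^{-1/2}\widehat\zeta$.
\item[(ii)] We apply no control for time $\delta$. By Lemma~\ref{lem:limit}, the
solution exists and ends within $17\epsilon$ of
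$y+\delta^{-1/2}\widehat\zeta-\widehat\beta$.
\item[(iii)] Since $-\delta^{-1/2}\zeta\in\mathcal A$, in a further time less than
$\epsilon$ we reach a state within $18\epsilon$ of $y-\widehat\beta$.
\end{enumerate}
The total time is less than $3\epsilon$. As $\epsilon$ is arbitrary,
$-\beta\in\mathcal A$.

\step{Step 3. Conclusion.}
Let $v,w\in\mathcal G$ be modes and let $\lambda\in\mathbb R$. Since
$B(v,v)=B(w,w)=0$, Step~2 with $\zeta=v-\lambda w$ gives
\[
 \lambda\bigl(B(v,w)+B(w,v)\bigr)=-B(\zeta,\zeta)\in\mathcal A .
\]
Hence \eqref{eq:closed} holds. By Proposition~\ref{prop:sat},
$\mathbf H^1=\mathcal G\subset\mathcal A$.
\end{proof}

\section{Further remarks}

\subsection{The Navier--Stokes equations}

Suppose that $\phi_0=0$ and $f_\phi=0$. Testing the phase equation with $\phi$
gives
\[
 \frac12\frac{d}{dt}\|\phi\|_{L^2}^2
 \le\|\nabla\phi\|_{L^2}^2-\|\Delta\phi\|_{L^2}^2\le0,
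\]
so $\phi\equiv0$. Theorem~\ref{thm:main} then gives the Navier--Stokes result
\cite[Proposition~8.1]{HMW26}, for every
$f_u\in L^2_{\mathrm{loc}}([0,\infty);\mathbf H^0)$.

\subsection{Scope of the argument}

Our corrections leave the phase almost unchanged. For this reason we do not
recover the approximate controllability of the pair $(u,\phi)$ proved in
\cite[Section~8.2]{HMW26}. That is a separate result, which uses the phase
constructions avoided here. Nor do we address the question, raised in
\cite[Section~8.3]{HMW26}, of whether correcting the phase source alone can
prevent blow-up.

\end{document}
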